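# Exactly one-way quantum ratchet with broadband driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold atoms in a deep optical lattice with weak broadband modulation are studied analytically. We modify the ratchet of Makarov and Kon'kov by replacing the delayed copy of the modulating signal with its derivative and adding a weak lattice of half the period. The Schrödinger equation then has an exact barrier in momentum space, for any signal, any amplitude and any Planck constant. All trapped states with zero quasimomentum lie on the same side of this barrier. For a wide class of Gaussian signals, we prove that the current tends to infinity in the prescribed direction in almost every realization. For harmonic noise, the long-time current is found in closed form, and the share of kinetic energy carried by the directed motion tends to $1/\sqrt2$.

## 1. Introduction

A ratchet converts unbiased driving into directed motion by breaking the symmetries that reverse the velocity [1,2]. Hamiltonian ratchets have been realized with condensates in time-periodic optical lattices [3,4], and kicked models can produce currents that grow without bound [5,6]. These schemes rely on the periodicity of the drive. Broken symmetry alone does not fix the sign of a current or guarantee that it lasts.

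Makarov and Kon'kov [7] proposed to drive a deep lattice by two weak lattices, modulated by harmonic noise and by its delayed copy. The noise destroys the dynamical barriers that keep atoms in the wells. Their simulations showed a directed current, which is suppressed at large bandwidth as the two signals decorrelate. For the same drive in a disordered potential, they later found that 10–20% of the realizations move the wrong way and that the mean current can reverse [8]. They traced the reversal to the accumulation of backward-moving atoms, and reproduced it in a kinetic model without disorder.

Here we construct a broadband ratchet in which these failures are excluded at long times. The idea is to let the noise destroy all dynamical barriers except one, which blocks backward acceleration and admits no tunneling. We prove that the current then diverges with the prescribed sign in almost every realization. No weak-noise, semiclassical or kinetic approximation is made.

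Several ingredients have precedents. Classical invariant curves have been created by small control terms [9] and by fast-forward potentials [10]. Our unperturbed lattice is a Whittaker–Hill potential, whose closed gaps and reduction to three-term recurrences are well known [11,12]. Time-dependent quasi-exactly solvable models appear in [13]. Escape from bound states under Markovian noise was studied by Pillet [14]. Erdoğan, Killip and Schlag [15] obtained the heating exponent $|p|\sim t^{1/4}$ for weak Markovian forcing by an even potential. To our knowledge, the exact quantum barrier under arbitrary modulation and the resulting one-way transport are new.

Section 2 introduces the potential, and Section 3 explains the barrier classically. Section 4 contains the quantum results and their proofs. The Summary lists the conclusions and their limits.

## 2. The model

We use the rescaled Schrödinger equation and the zero-quasimomentum boundary condition of [7]:

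$$i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2}\partial_x^2\Psi+U(x,t)\Psi,\qquad \Psi(x+2\pi)=\Psi(x).\tag{1}$$

In [7] the lattice $-\cos x$ is perturbed by $\varepsilon[f(t)\sin x-sf(t+\Delta)\cos x]$, with $s=\pm1$. We take instead

$$U=-\tfrac12\,[a+b(t)\cos x]^2+s\,\dot b(t)\sin x,\tag{2}$$

$$b(t)=\frac{1+\varepsilon F(t)}{a},\qquad a=\hbar\left(n+\tfrac12\right)\ge1,\tag{3}$$

where $n$ is an integer and $F$ is the modulating signal. Up to a function of time, this is

$$U=-\cos x+\varepsilon\Big[-F\cos x+\frac sa\,\dot F\sin x\Big]-\frac{(1+\varepsilon F)^2}{4a^2}\cos2x.\tag{4}$$

For $F=\cos at$ the square bracket is the running wave $-\cos(x-sat)$. For $\varepsilon=0$ there is one well of depth 2 per period, and the maximum of (2) is $-(a-1/a)^2/2\le0$.

If $a\sim\varepsilon^{-1/2}$, the whole departure from $-\cos x$ is of order $\varepsilon$. With the values $\hbar=0.1$, $\varepsilon=0.05$ of [7], the choice $n=22$ gives $a=2.25$ and $1/4a^2\approx0.049$. Reversing $s$ amounts to $x\to-x$, so we set $s=1$.

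We write $F=\chi(t)f(t)$, where the smooth switching function $\chi$ is 0 for $t\le0$ and 1 for $t\ge1$. We call $f$ *broadband* if it is a zero-mean stationary Gaussian process with continuously differentiable paths, whose spectral density satisfies

$$S(\omega)\ge c\,(1+|\omega|)^{-\nu}\tag{5}$$

for some $c,\nu>0$. It need not be Markovian. The main example is the stationary harmonic noise

$$\dot f=y,\qquad \dot y=-\Gamma y-\omega_0^2f+\sqrt{2\Gamma}\,\xi(t),\tag{6}$$

where $\xi$ is unit white noise and $\Gamma,\omega_0>0$. It satisfies (5) with $\nu=4$.

Angular brackets denote quantum expectations, and $\mathbb E$ denotes the average over realizations. As in [7], the current is

$$J(t)=\frac1t\int_0^t\langle\hat p\rangle\,dt',\qquad \hat p=-i\hbar\,\partial_x.\tag{7}$$

Initial states are normalized, smooth and independent of the noise. Commuting $\hat p^j$ with $U$ gives the Sobolev estimate

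$$\|\Psi(t)\|_{H^j}\le C_j\Big(1+\int_0^t\|U\|_{C^j}\,dt'\Big)^j.\tag{8}$$

Thus solutions stay smooth, and all moments used below are finite.

## 3. Classical dynamics

Put $P(x,t)=-a-b(t)\cos x$. The force generated by (2) is

$$-\partial_xU=\partial_tP+P\,\partial_xP.$$

Along a trajectory, the shifted momentum $q=p-P(x,t)$ therefore obeys

$$\dot q=-q\,\partial_xP=-q\,b(t)\sin x.\tag{9}$$

So $q$ never changes sign, and the curve $p=P(x,t)$ is invariant for every signal.

Before the modulation starts, the energy is $(p^2-P^2)/2$ and $P\le0$. Trapped atoms have negative energy, so they have $q>0$. For $a=1$ the curve is the lower separatrix, and for $a>1$ it is a backward-rotating orbit. At all later times these atoms satisfy $p>-a-|b(t)|$.

A quantum particle can normally tunnel through such a curve, and a small leak can matter over long times. Condition (3) removes the leak.

## 4. Quantum transport

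### 4.1. The exact barrier

Substitute

$$\Psi=G\Phi,\qquad G=\exp\Big[-\frac i\hbar\big(ax+b(t)\sin x\big)\Big].\tag{10}$$

Write $\hat q$ for $-i\hbar\partial_x$ acting on $\Phi$. The time derivative of $G$ cancels the term $\dot b\sin x$, and we obtain $i\hbar\,\partial_t\Phi=K\Phi$ with

$$K=\tfrac12\hat q^2-a\hat q-b(t)B,\qquad B=\tfrac12(\hat q\cos x+\cos x\,\hat q).\tag{11}$$

By (3), $\Phi$ is antiperiodic, so its wave numbers $k$ are half-integers. In the basis $|k\rangle\propto e^{ikx}$, the only nonzero elements of $B$ are

$$\langle k+1|B|k\rangle=\langle k|B|k+1\rangle=\frac\hbar2\Big(k+\frac12\Big).\tag{12}$$

The element linking $k=-\frac12$ to $k=\frac12$ vanishes.

We call $\Psi$ *forward* if $\Phi$ contains only $k>0$, and *backward* if it contains only $k<0$. Let $w_+$ and $w_-$ be the squared norms of the forward and backward components of a state.

**Theorem 1.** *Let $F$ be any continuously differentiable signal that vanishes for $t\le0$.*

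*(i) The two components evolve independently, and $w_\pm$ are conserved.*

*(ii) Every superposition of unperturbed eigenstates with energy $\le0$ is forward at $t=0$. This includes all states below the top of the lattice. For any initial state, $w_-$ is at most the probability that the energy is positive.*

*(iii) Let $u_0=a+|b(t)|\sinh1$. A forward state satisfies, for all $t$ and $u\ge0$,*

$$\operatorname{Prob}(p\le-u_0-u)\le e^{-2u/\hbar},\qquad \langle\hat p\rangle\ge\langle|\hat p|\rangle-2u_0-\hbar.\tag{13}$$

*A backward state satisfies the same bounds with $p$ replaced by $-p$.*

*Proof.* (i) By (12), the projector onto $k>0$ commutes with $K(t)$. It also preserves smoothness, so it maps solutions to solutions. The norm of each solution is conserved.

(ii) Let $c_k$ be the coefficients of $\Phi$. Using $2|c_kc_{k+1}|\le|c_k|^2+|c_{k+1}|^2$ in (12) gives $|\langle B\rangle|\le\langle|\hat q|\rangle$. At $t=0$ we have $b=1/a\le a$, so on backward states

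$$\langle K\rangle\ge\tfrac12\langle\hat q^2\rangle+(a-b)\langle|\hat q|\rangle>0.$$

The backward subspace is invariant under $K$, and so it lies in the positive spectral subspace. Finally, $K$ is the unperturbed Hamiltonian written in the frame (10).

(iii) A forward $\Phi$ is analytic for $\operatorname{Im}x>0$, with $\|\Phi(\cdot+i)\|\le1$. Also $|G(x+i)|\le e^{u_0/\hbar}$. Parseval's identity gives

$$\langle e^{-2\hat p/\hbar}\rangle=\|\Psi(\cdot+i)\|^2\le e^{2u_0/\hbar}.$$

Markov's inequality yields the first bound. Integrating it gives $\langle\max(-\hat p,0)\rangle\le u_0+\hbar/2$, which is the second. For backward states, use $x-i$. ∎

The half-period lattice cannot be omitted from such a construction. Suppose that some real potential preserves the subspaces $e^{i\sigma(x,t)/\hbar}\operatorname{span}\{|k\rangle:k>0\}$, where $\sigma$ is real and $e^{i\sigma/\hbar}$ is smooth and antiperiodic. Put $P=\partial_x\sigma$ and $W=U+\partial_t\sigma+P^2/2$. Invariance requires the Fourier coefficients to satisfy

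$$\tfrac\hbar2(k+l)P_{l-k}+W_{l-k}=0\qquad\text{for all } l<0<k.$$

For $k-l=1$ this gives $W_{-1}=0$. For each fixed $k-l\ge2$ the sum $k+l$ takes at least two values, so both coefficients vanish. Hence $W$ is independent of $x$, and $P=-a-b\cos x-c\sin x$. The second harmonic of $U$ then has amplitude $(b^2+c^2)/4$. If it vanishes identically, $U$ is flat. In particular, the potential of [7] has no barrier of this type.

### 4.2. Current in a single realization

It remains to show that the modulation actually drives the atoms away from the barrier.

**Theorem 2.** *Let $f$ be broadband and $\varepsilon\ne0$. With probability one, every initial state satisfies*

$$\lim_{t\to\infty}\frac1t\int_0^t\operatorname{Prob}(|p|\le R)\,dt'=0\qquad\text{for all }R,\tag{14}$$

*and every forward initial state satisfies $J(t)\to+\infty$.*

*Proof.* Let $\mathcal U_t[f]$ be the propagator of (1) from time $0$ to time $t$, with $F=f$ at all times. Let $\Theta$ be the finite-rank projector onto $|p|\le R$, and put

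$$I(t_1,t_2)=\int_{t_1}^{t_2}\mathcal U_t^*\,\Theta\,\mathcal U_t\,dt.$$

We shall show that $\|I(0,t)\|/t\to0$ almost surely.

*Step 1: an invariant operator.* Let $\theta$ be the unit time shift of $f$. Consider random operators $A[f]$ with the squared norm $\mathbb E\operatorname{Tr}A^*A$. On this Hilbert space the map

$$(TA)[f]=\mathcal U_1[f]^*\,A[\theta f]\,\mathcal U_1[f]$$

is unitary, and $T^jI(0,1)=I(j,j+1)$. By von Neumann's ergodic theorem, $I(0,m)/m$ and $I(-m,0)/m$ converge to the same limit $A_\infty=TA_\infty$.

This limit has a version $A_+$ that depends only on the signal at $t\ge0$, and a version $A_-$ that depends only on the signal at $t\le0$. Invariance gives, almost surely,

$$\mathcal U_1[f]\,A_-[f]\,\mathcal U_1[f]^*=A_+[\theta f].\tag{15}$$

*Step 2: varying the signal.* Let $h$ be smooth with compact support in $(0,1)$. By (5), $\int|\hat h|^2S^{-1}d\omega<\infty$. Under this condition, the Cameron–Martin theorem [16] says that the laws of $f$ and $f+\eta h$ have the same null sets. So (15) also holds almost surely for $f+\eta h$. This change affects neither $A_-[f]$ nor $A_+[\theta f]$, nor the factor $G$ at $t=0$ and $t=1$.

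Let $\mathcal V_t$ and $\mathcal V_t^\eta$ be the propagators of (11) for $f$ and $f+\eta h$. Put $\Lambda=G(0)^*A_-G(0)$ and $Y=\mathcal V_1^*\mathcal V_1^\eta$. Comparing the two versions of (15), we find

$$Y^*\Lambda Y=\Lambda.\tag{16}$$

Fix a realization for which (16) holds for all rational $\eta$ and for a sequence of unit-integral bumps $h\ge0$ concentrating at $t=0$. Almost every realization has this property.

For smooth $\phi$, Duhamel's formula gives

$$Y\phi=\phi+\frac{i\eta\varepsilon}{\hbar a}\int_0^1h(t)\,\mathcal V_t^*B\,\mathcal V_t^\eta\phi\,dt.$$

As $\eta\to0$, $\mathcal V_t^\eta\phi\to\mathcal V_t\phi$ in $L^2$, uniformly on $[0,1]$. By (8) and interpolation, the convergence holds in $H^1$. We take the first order in $\eta$ in (16) and then let $h$ concentrate at $0$. The result is

$$\langle B\phi|\Lambda\psi\rangle=\langle\phi|\Lambda B\psi\rangle\tag{17}$$

for all smooth antiperiodic $\phi,\psi$.

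*Step 3: the invariant operator is zero.* Let $g_\tau$ be the flow of $dx/d\tau=\cos x$. Then

$$\phi_\tau\equiv e^{i\tau B/\hbar}\phi=(\partial_xg_\tau)^{1/2}\,\phi\circ g_\tau$$

is smooth, and (17) shows that $\langle\phi_\tau|\Lambda\psi_\tau\rangle$ does not depend on $\tau$.

As $\tau\to\infty$, $\partial_xg_\tau\to0$ uniformly outside any neighborhood of the repelling point $x=-\pi/2$. Hence $\psi_\tau\to0$ weakly. Since $\Lambda$ is Hilbert–Schmidt, it is compact, and $\|\Lambda\psi_\tau\|\to0$. Therefore $\Lambda=0$ and $A_\infty=0$. It follows that $\mathbb E\|I(0,m)\|/m\to0$.

*Step 4: single realizations.* A stationary Gaussian process with a spectral density is mixing. Splitting $I(0,t)$ into blocks of length $m$ and applying Birkhoff's theorem gives, almost surely,

$$\limsup_{t\to\infty}\frac{\|I(0,t)\|}{t}\le\frac{\mathbb E\|I(0,m)\|}{m}.$$

The right side tends to zero with $1/m$. For $t\ge1$ the actual solution is $\mathcal U_t$ applied to a unit vector. Taking all integer $R$ proves (14).

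For a forward state, (13), (14) and the ergodic theorem for $u_0$ give

$$\liminf_{t\to\infty}J(t)\ge R-2\,\mathbb Eu_0-\hbar.$$

Since $R$ is arbitrary, $J(t)\to+\infty$. ∎

Thus realizations that end up moving the wrong way have probability zero, and the current of a trapped state has a last reversal, if it has any.

### 4.3. Harmonic noise

For the signal (6) the growth can be calculated exactly. Define

$$p_*(t)=\Big(\frac{8\varepsilon^2\Gamma t}{a^2}\Big)^{1/4},\qquad Z=\int_0^\infty e^{-u^4}du\approx0.906.$$

**Theorem 3.** *Let $f$ be harmonic noise and $\varepsilon\ne0$. As $t\to\infty$, the ensemble-averaged distribution of $u=p/p_*(t)$ converges, with all moments, to the density equal to $w_+e^{-u^4}/Z$ for $u>0$ and $w_-e^{-u^4}/Z$ for $u<0$. Consequently,*

$$\lim_{t\to\infty}\frac{\mathbb EJ(t)}{p_*(t)}=(w_+-w_-)\frac{\sqrt\pi}{5Z},\qquad \lim_{t\to\infty}\frac{(\mathbb E\langle\hat p\rangle)^2}{\mathbb E\langle\hat p^2\rangle}=\frac{(w_+-w_-)^2}{\sqrt2}.\tag{18}$$

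*Proof.* We use perturbed test functions [17], expanding in $1/p$ at fixed $\varepsilon$ and $\hbar$. Let $t\ge1$, and take $U$ in the form (4). Primes denote $x$-derivatives, and a bar denotes the average over $x$. Note that $\overline U=0$.

*Step 1: evolution of observables.* A symbol of order $d$ is a finite sum of terms $\varphi(f,y)g(p)e^{ijx}$, where $\varphi$ is a polynomial and $|\partial_p^lg|\le C_l(1+|p|)^{d-l}$ for all $l$. The corresponding operator sends $e^{imx}$ to $\varphi\,g(\hbar m+\hbar j/2)\,e^{i(m+j)x}$. By the Cauchy–Schwarz inequality, a symbol $A$ of order $d$ obeys

$$|\langle A\rangle|\le C(1+|f|+|y|)^C\,\big\langle(1+|\hat p|)^d\big\rangle.\tag{19}$$

The commutator $(i/\hbar)[e^{ilx},\cdot\,]$ multiplies a symbol by $e^{ilx}$ and replaces $g$ by $(i/\hbar)[g(p-\hbar l/2)-g(p+\hbar l/2)]$. Itô's formula, justified by (8), then gives $d\,\mathbb E\langle A\rangle/dt=\mathbb E\langle\mathcal LA\rangle$, where

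$$\mathcal LA=pA'+QA-U'\partial_pA+\frac{\hbar^2}{24}U'''\partial_p^3A+(\text{order }d-5).\tag{20}$$

Here $Q=y\,\partial_f-(\Gamma y+\omega_0^2f)\,\partial_y+\Gamma\partial_y^2$ is the generator of (6).

*Step 2: test functions.* For $N=4,8,12,\dots$, we seek

$$A=p^N+p^{N-2}A_2+p^{N-3}A_3+p^{N-4}A_4+\frac{p^{N-3}}{1+p^2}A_5,$$

with $A_j$ depending on $x,f,y$. Up to a symbol of order $N-5$, $\mathcal LA$ has the coefficients

$$\begin{aligned}
p^{N-1}:&\quad A_2'-NU',\\
p^{N-2}:&\quad A_3'+QA_2,\\
p^{N-3}:&\quad A_4'+QA_3-(N-2)U'A_2+\tfrac{\hbar^2}{24}N(N-1)(N-2)U''',\\
p^{N-4}:&\quad A_5'+QA_4-(N-3)U'A_3.
\end{aligned}$$

The first two vanish if $A_2=NU$ and $A_3'=-NQU$, with $\overline{A_3}=0$. The terms $QA_3$, $U'U$ and $U'''$ have zero average, so $A_4$ can be chosen to cancel the third. Its average is free, and we set $\overline{A_4}=\frac12N(N-3)\overline{U^2}$.

Choose $A_5$ to remove the oscillating part of the fourth coefficient. After an integration by parts, the remaining average is

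$$N(N-3)\Big[\tfrac12Q\,\overline{U^2}-\overline{U\,QU}\Big]=N(N-3)\,\Gamma\,\overline{(\partial_yU)^2}.$$

Since $\partial_yU=(\varepsilon/a)\sin x$, we obtain

$$\mathcal LA=N(N-3)D\,p^{N-4}+(\text{order }N-5),\qquad D=\frac{\varepsilon^2\Gamma}{2a^2}.\tag{21}$$

*Step 3: moments.* Let $N\ge8$ and $M(t)=\mathbb E\langle(1+|\hat p|)^N\rangle$. Integrate (21), and apply (19) and Hölder's inequality. All moments of $f$ and $y$ are bounded in time, so

$$M(t)\le C+CM(t)^{1-2/N}+C\int_1^tM^{1-4/N}dt'.$$

Hence $M(t)=O(t^{N/4})$. By Hölder's inequality again, every symbol of order $d\ge0$ has mean $O(t^{d/4})$.

For $N\ge8$, the time integral of the remainder in (21) is therefore $O(t^{(N-1)/4})$. For $N=4$, the remainder has mean at most $C\,[\mathbb E\langle(1+|\hat p|)^{-1}\rangle]^{1/2}$. Its time average tends to zero by (14) and bounded convergence. In both cases,

$$\mathbb E\langle\hat p^N\rangle=N(N-3)D\int_1^t\mathbb E\langle\hat p^{N-4}\rangle\,dt'+o(t^{N/4}).$$

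Since $p_*^4=16Dt$, induction gives

$$\frac{\mathbb E\langle\hat p^{4j}\rangle}{p_*^{4j}}\to\frac14\cdot\frac54\cdots\Big(j-\frac34\Big).$$

These are the moments of the gamma distribution with shape $1/4$, which is determined by its moments. So the law of $|u|$ converges to the density $e^{-u^4}/Z$ on the half-line.

*Step 4: the sign.* Apply Step 3 separately to the normalized forward and backward components $\Psi_\pm$. The law of $u_0$ is stationary, while $p_*\to\infty$. By (13), the limit for $\Psi_+$ has no weight at $u<0$, and the limit for $\Psi_-$ has none at $u>0$. Neither has an atom at zero.

The interference term in the probability of any momentum interval is at most

$$2\|1_{p\le0}\Psi_+\|+2\|1_{p>0}\Psi_-\|,$$

and the mean of this quantity tends to zero. This proves convergence of the distribution. The bounds of Step 3 then give convergence of all moments.

Finally, (18) follows from

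$$\int_0^\infty ue^{-u^4}du=\frac{\sqrt\pi}{4},\qquad Z\int_0^\infty u^2e^{-u^4}du=\frac{\pi\sqrt2}{16},$$

together with the factor $4/5$ from the time average (7). ∎

For initially trapped atoms $w_+=1$, and

$$\mathbb EJ(t)\simeq0.391\,\Big(\frac{8\varepsilon^2\Gamma t}{a^2}\Big)^{1/4}.\tag{22}$$

The fraction of atoms moving backward tends to zero, and about 71% of the kinetic energy belongs to the mean motion. The coefficient does not depend on $\omega_0$, and it increases with $\Gamma$. The loss of directivity at large bandwidth seen in [7] is absent here, because the barrier does not rely on correlations between two signals. The limit (22) is taken at fixed $\Gamma$, so it does not locate the best bandwidth for a given finite time.

### 4.4. Other quasimomenta

Now let $\Psi(x+2\pi)=e^{2\pi i\kappa}\Psi(x)$, and allow any value of $a$. Write $\kappa+a/\hbar=n+\frac12+\delta$ with $|\delta|\le\frac12$. Equations (11) and (12) remain valid. The two half-chains are now joined by the single element $-\hbar b\delta/2$ of $K$.

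Consider a density matrix whose largest eigenvalue is $r$. This eigenvalue is conserved, and the off-diagonal elements are at most $r/2$ in modulus. Hence

$$|w_-(t)-w_-(0)|\le\frac{r|\delta|}{2}\int_0^t|b|\,dt'.\tag{23}$$

The leak is thus small on finite time intervals when the quasimomentum spread is narrow. It is also small at every quasimomentum for a semiclassical ensemble spread over of order $1/\hbar$ levels, since then $r=O(\hbar)$.

## 5. Summary

We have constructed a broadband ratchet whose directivity is protected by an exact conservation law. The barrier holds for any modulating signal, and the trapped states all lie on its forward side. For every Gaussian signal satisfying (5), however weak, the current tends to infinity in the chosen direction with probability one. For harmonic noise it follows the law (22). This replaces the finite-time numerical evidence of [7] with a proof for a modified scheme, and excludes lasting reversals of the kind reported in [8].

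The scheme needs one additional weak lattice. The infinite-time results hold at the quasimomentum used in [7]; for other quasimomenta we have only the bound (23). The time needed to reach the asymptotic regime has not been estimated.

## References

1. S. Flach, O. Yevtushenko, Y. Zolotaryuk, Phys. Rev. Lett. 84 (2000) 2358.
2. S. Denisov, S. Flach, P. Hänggi, Phys. Rep. 538 (2014) 77.
3. T. Salger et al., Science 326 (2009) 1241.
4. N. Dupont et al., Phys. Rev. Lett. 131 (2023) 133401.
5. E. Lundh, M. Wallin, Phys. Rev. Lett. 94 (2005) 110603.
6. J. Gong, P. Brumer, Phys. Rev. Lett. 97 (2006) 240602.
7. D.V. Makarov, L.E. Kon'kov, Quantum ratchet driven by broadband perturbation, arXiv:1309.0964.
8. D.V. Makarov, L.E. Kon'kov, Quantum transport in a driven disordered potential: onset of directed current and noise-induced current reversal, arXiv:1408.4961.
9. M. Vittot, C. Chandre, G. Ciraolo, R. Lima, Localised control for non-resonant Hamiltonian systems, arXiv:nlin/0405056.
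10. C. Jarzynski, S. Deffner, A. Patra, Y. Subaşı, Phys. Rev. E 95 (2017) 032122.
11. W. Magnus, S. Winkler, Hill's Equation, Interscience, 1966.
12. A.D. Hemery, A.P. Veselov, Whittaker–Hill equation and semifinite-gap Schrödinger operators, arXiv:0906.1697.
13. A. Fring, T. Frith, Quasi-exactly solvable quantum systems with explicitly time-dependent Hamiltonians, arXiv:1808.03547.
14. C.-A. Pillet, Commun. Math. Phys. 102 (1985) 237.
15. M.B. Erdoğan, R. Killip, W. Schlag, Commun. Math. Phys. 240 (2003) 1.
16. V.I. Bogachev, Gaussian Measures, American Mathematical Society, 1998, Section 2.4.
17. H.J. Kushner, Approximation and Weak Convergence Methods for Random Processes, MIT Press, 1984.
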